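\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\y}{\hat{y}}
\newcommand{\sP}{\#\mathrm{P}}

\title{Dimensions of simple modules over quantum affine algebras are \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dimension of a simple finite-dimensional module over $\U_q(\hat{sl}_2)$ is given by a product formula. We prove that for every other untwisted quantum affine algebra, computing this dimension from the Drinfeld polynomials is $\sP$-hard. The algebra is fixed and the input is written in unary. The same holds for weight multiplicities and for coefficients of $q$-characters. In simply-laced types these problems are polynomial-time equivalent to the permanent. The proof combines a closed character formula for a large family of simple modules with the limit of Kirillov-Reshetikhin modules which underlies Baxter's $Q$-operators.
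\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an untwisted quantum affine algebra $\U_q(\g)$, with $q\in\mathbb{C}^*$ of infinite order, and let $\overline{\g}$ be the underlying simple Lie algebra. The simple finite-dimensional modules $L(m)$ are parametrized by Drinfeld polynomials, or equivalently by dominant monomials $m$. One of the oldest problems of the subject is to find the analog of Weyl's formula: what is the dimension of $L(m)$?

For $\overline{\g}=sl_2$, Chari and Pressley \cite{CP} answered with a product formula. In higher rank there are formulas for special families, such as Kirillov-Reshetikhin modules (see the survey \cite{CH}) and snake modules \cite{MY}. In simply-laced types, Nakajima's Kazhdan-Lusztig type algorithm \cite{N1} treats all simple modules, but it may run through exponentially many dominant monomials. No efficient formula has been found, even for $sl_3$.

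A finer problem concerns the $\ell$-weight spaces, that is the generalized eigenspaces of the Cartan-Drinfeld subalgebra. Their dimensions are the coefficients of the $q$-character \cite{FR}, and they are the coefficients with which a transfer matrix is expressed in terms of $Q$-operators \cite{FH}. The algebraic stable maps of Hernandez \cite{H} produce bases of $\ell$-weight vectors in tensor products of thin fundamental modules, and \cite{H} ends by asking whether such bases descend to simple modules. Our starting point is a preliminary question: how hard is it to count the vectors of such a basis?

\medskip

We prove that \emph{for each fixed $\overline{\g}\neq sl_2$, the function $m\mapsto\dim L(m)$ is $\sP$-hard} (Theorem \ref{main}). So are weight multiplicities (Corollary \ref{weights}) and the dimensions of $\ell$-weight spaces (Theorem \ref{lweights}). The roots of the Drinfeld polynomials are powers of $q$, listed one by one with exponents in unary.

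Consequently, unless $\mathrm{P}=\mathrm{NP}$, no dimension formula can be evaluated in polynomial time. This excludes product formulas of Weyl type, as well as explicit determinants of polynomial size in the dimensions of Kirillov-Reshetikhin modules. In simply-laced types, Nakajima's algorithm gives a matching upper bound (Proposition \ref{upper}).

Earlier hardness results have a different character. Narayanan \cite{Na} proved that Kostka and Littlewood-Richardson numbers are $\sP$-complete, with unbounded rank and binary input; see \cite{P} for the status of the unary problems. For a fixed finite-dimensional simple Lie algebra, dimensions and characters can be computed in polynomial time from unary input. In cluster theory, Soukup \cite{S} proved NP-hardness of some questions about mutation classes. We know of no earlier hardness result for the modules over a fixed quantum affine algebra.

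\medskip

Our method is to hide the ice model of an arbitrary planar graph in a simple module. We use the cluster structure of Hernandez and Leclerc \cite{HL2} and its categorification \cite{Q,KKOP}. To a bipartite subquiver of any seed we attach simple modules whose classes are explicit partition functions. We then show that two neighboring Dynkin nodes suffice to produce subquivers for which these partition functions are hard to evaluate, with Drinfeld polynomials of polynomial size.

The difficulty is that taking dimensions evaluates the partition function at one point, which we do not choose. We remove it in two steps. First we let the Kirillov-Reshetikhin modules of the initial seed become infinitely long, as in the construction of prefundamental representations \cite{HJ} and of $R$-matrices in the category $\mathcal{O}$ \cite{H}. In the limit the evaluation point is described by the integer points of a parabola. Then we use mutations to intersect chords of this parabola. Modulo a prime, this reaches the point we need. The use of interpolation and of reduction modulo small primes goes back to Valiant \cite{V}.

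\medskip

Here is the plan. Section \ref{back} collects the results we quote. Section \ref{family} proves the character formula (Theorem \ref{formula}). Section \ref{ladders} constructs the mutation sequences. Dimensions are treated in Section \ref{dims}, and $\ell$-weight spaces and upper bounds in Section \ref{lw}. Section \ref{further} lists some remaining questions.

\section{Background}\label{back}

In this section we fix notation and state the known results on which the proofs depend.

\subsection{Simple modules and counting problems}

Let $B=(B_{i,j})_{i,j\in I}$ be the symmetrized Cartan matrix of $\overline{\g}$, with $B_{i,i}=2d_i$ and $\min d_i=1$. For $r\in\Z$ we write $Y_{i,r}$ for the Frenkel-Reshetikhin variable $Y_{i,q^r}$. The \emph{size} of a monomial $Y_{i_1,r_1}^{\pm1}\cdots Y_{i_N,r_N}^{\pm1}$ is $\sum_s(1+|r_s|)$. A monomial $m$ without negative exponents is dominant, and $L(m)$ is the corresponding simple module. For a finite-dimensional module $V$ we have $\chi_q(V)=\sum_{m'}\dim(V_{m'})\,m'$, where $V_{m'}$ is an $\ell$-weight space. We put $[a]_+=\max(a,0)$.

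A function is $\sP$-hard if every function in $\sP$ can be computed in polynomial time with an oracle for it. An orientation of a graph is Eulerian if in-degree equals out-degree at each vertex.

\begin{thm}\cite[Theorem 3.7]{GW}\label{ice}
Counting the Eulerian orientations of planar $4$-regular multigraphs is $\sP$-hard.
\end{thm}

A quantity is called \emph{polynomial} if it is bounded by a polynomial in the size of the input, this polynomial depending only on $\g$. The degree of a rational function is the larger of the total degrees of its numerator and denominator.

\subsection{The cluster structure}

Consider the quiver on $I\times\Z$ with an arrow $(i,r)\to(j,r+B_{i,j})$ whenever $B_{i,j}\neq0$. Choose a connected component, and let $\Gamma$ be its full subquiver on the vertices with $r+d_i\le0$. For $(i,r)\in\Gamma$ put
$$m_{i,r}=Y_{i,r+d_i}Y_{i,r+3d_i}Y_{i,r+5d_i}\cdots,$$
where only non-positive second indices are allowed. The $L(m_{i,r})$ are Kirillov-Reshetikhin modules. Let $\mathcal{C}^-$ be the monoidal category of finite-dimensional modules whose simple constituents are of the form $L(m)$, with $m$ a monomial in the $Y_{i,r+d_i}$, $(i,r)\in\Gamma$. Let $K$ be its Grothendieck ring.

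\begin{thm}\label{known}
(i) \cite{FR}, \cite[Section 3.2]{HL2} The ring $K$ is the polynomial ring on the classes of the fundamental modules of $\mathcal{C}^-$. Deleting from $\chi_q$ all monomials which involve some $Y_{i,s}$ with $s>0$ defines a ring morphism on $K$. It sends $[L(m_{i,r})]$ to $m_{i,r}$.

(ii) \cite[Theorem 5.1]{HL2}, \cite{KKOP} The ring $K$ is the cluster algebra, without frozen variables, with initial quiver $\Gamma$ and initial variables $x_{i,r}=[L(m_{i,r})]$.

(iii) \cite[Main Theorem 3]{KKOP} Every cluster monomial is the class of a simple module.
\end{thm}

The $m_{i,r}$ are multiplicatively independent. So for $V$ in $\mathcal{C}^-$,
\begin{equation}\label{coef}
\text{the coefficient of }\prod x_{i,r}^{a_{i,r}}\text{ in }[V]\text{ is }\dim V_{m},\quad m=\prod m_{i,r}^{a_{i,r}}.
\end{equation}

For a vertex $k$ of any seed we put
$$M_k^+=\prod_{j\to k}x_j,\quad M_k^-=\prod_{k\to j}x_j,\quad \y_k=\frac{M_k^+}{M_k^-},\quad x_k'=\frac{M_k^-}{x_k}(1+\y_k).$$
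Mutation at $k$ replaces $x_k$ by $x_k'$. It transforms the $\y_j$ by the following rule, applied once for each arrow \cite{FZ}:
\begin{equation}\label{rule}
y_k\mapsto y_k^{-1},\qquad y_j\mapsto y_j(1+y_k)\ \text{ if }j\to k,\qquad y_j\mapsto \frac{y_jy_k}{1+y_k}\ \text{ if }k\to j.
\end{equation}
The next facts are standard; see \cite{HL1} for (ii) and \cite{GeLS} for (iv).

\begin{lem}\label{basic}
The following hold in every seed.

(i) The $\y_k$ are algebraically independent.

(ii) The class of a module is a Laurent polynomial in the cluster, with non-negative integer coefficients.

(iii) Let $f\in K$, and let $u$ be a Laurent monomial in which $x_k$ has exponent $-n<0$. Then the part of $f$ supported on $u\y_k^{\Z}$ is divisible by $(1+\y_k)^n$.

(iv) $M_k^+$ and $M_k^-$ are coprime in $K$.
\end{lem}

\begin{proof}
(i) In the initial seed, give $x_{j,s}$ the level $s+d_j$. The unique variable of lowest level in $\y_{i,r}$ is $x_{i,r-2d_i}$. These variables are distinct, so the $\y_{i,r}$ are independent. The rule (\ref{rule}) is birational and preserves independence.

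(ii) By the Laurent phenomenon, the product of $[V]$ with some cluster monomial is an integer combination of monomials in the cluster. These are distinct simple classes, so the coefficients are Jordan-H\"older multiplicities.

(iii) Substitute $x_k=M_k^-(1+\y_k)/x_k'$. As $f$ is a Laurent polynomial in the mutated cluster, its coefficient of $x_k^{-n}$ is divisible by $(1+\y_k)^n$. Multiplication by $1+\y_k$ respects the cosets of $\y_k^{\Z}$.

(iv) A common divisor and the two quotients are units in the ring of Laurent polynomials, hence Laurent monomials up to sign. By (iii) they have no negative exponent. As $M_k^+$ and $M_k^-$ share no variable, the divisor is $\pm1$.
\end{proof}

We grade the polynomial ring $K$ by $\deg[L(Y_{i,r})]=\omega_i(2\rho^\vee)\ge1$. If $m=Y_{i_1,r_1}\cdots Y_{i_N,r_N}$, the other constituents of $\bigotimes_sL(Y_{i_s,r_s})$ have lower highest weight than $L(m)$. Hence
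\begin{equation}\label{top}
\text{the top homogeneous component of }[L(m)]\text{ is }\prod_s[L(Y_{i_s,r_s})].
\end{equation}
In particular $N$ and $\log\dim L(m)$ are $O(\deg[L(m)])$. Moreover the simple constituents of a module $V$ have degree at most $\deg[V]$.

\subsection{Long Kirillov-Reshetikhin modules}

Let $\delta_i(k)$ be the dimension of the Kirillov-Reshetikhin module of length $k$ at the node $i$. The function $\delta_i$ is a quasi-polynomial \cite[Section 5.3]{L}. It is non-decreasing, because these modules form the inductive system of \cite[Section 4.2]{HJ}, whose maps are injective. Let $\pi$ be a common period of the $\delta_i$. For fixed $s\ge0$ we get
\begin{equation}\label{limit}
1\le\frac{\delta_i(k+s)}{\delta_i(k)}\le\frac{\delta_i(k+s\pi)}{\delta_i(k)}\longrightarrow1\qquad(k\to\infty).
\end{equation}

\section{A family of simple modules}\label{family}

In this section we attach simple modules to bipartite subquivers of seeds and compute their classes (Theorem \ref{formula}). We then control their Drinfeld polynomials (Proposition \ref{size}).

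\subsection{The character formula}

Consider a seed and two disjoint finite sets of vertices $Z$ and $C$. Assume that all arrows of the full subquiver on $Z\cup C$ are simple and go from $Z$ to $C$. Let $N(c)\subset Z$ be the set of neighbors of $c\in C$, and choose integers $0\le t_c\le|N(c)|$. For $S\subset Z$ write $s_c=|S\cap N(c)|$ and $y^S=\prod_{z\in S}y_z$. Define
\begin{equation}\label{phi}
\Phi(y)=\sum_{S\subset Z}y^S\prod_{c\in C}(1+y_c)^{[s_c-t_c]_+}.
\end{equation}
Put $e_z=1$, $e_c=|N(c)|-t_c$ and
$$X=\prod_{k\in Z\cup C}(M_k^-/x_k)^{e_k}.$$

\begin{thm}\label{formula}
Let $G$ be a monomial with non-negative exponents in the $x_k$, $k\notin Z\cup C$. Then $GX\Phi(\y)$ is the class of a simple module $L$. It is a constituent of $P=G\prod_{k\in Z\cup C}(x_k')^{e_k}$.
\end{thm}

\begin{proof}
We have $P=GX\prod_k(1+\y_k)^{e_k}$, and $GX$ has coefficient $1$ in this expansion. By Lemma \ref{basic}(ii), exactly one simple constituent $L$ of $P$ contains $GX$, and
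$$[L]=GX\sum_{S\subset Z}\y^S F_S\big((\y_c)_{c\in C}\big)$$
for polynomials $F_S$ with non-negative coefficients and $F_\emptyset(0)=1$.

The exponent of $x_z$ in $GX\y^S$ is $-1$. Lemma \ref{basic}(iii) at $z$ gives $F_S(0)=F_{S\cup\{z\}}(0)$. So $F_S(0)=1$ for all $S$.

The exponent of $x_c$ in every term of $GX\y^SF_S$ is $t_c-s_c$. Lemma \ref{basic}(iii) at $c$ shows that $(1+y_c)^{[s_c-t_c]_+}$ divides $F_S$. It now suffices to prove
\begin{equation}\label{bound}
\deg_{y_c}F_S\le[s_c-t_c]_+.
\end{equation}

For $z\in N(c)$ we have $x_z'x_c'=E_z+E_z'$, where
$$E_z=\frac{M_z^-M_c^-}{x_zx_c}(1+\y_z+\y_z\y_c),\qquad E_z'=\frac{M_z^-}{x_c}\cdot\frac{M_c^+}{x_z}.$$
Here $E_z'$ is a cluster monomial. Also
$$x_cE_z=M_z^+\,\frac{M_c^+}{x_z}+x_z'M_c^-$$
is a sum of two monomials in the cluster mutated at $z$. Their ratio is $\y_c\y_z/(1+\y_z)$, which is the new value of $\y_c$. Therefore $E_z$ is a cluster monomial times the cluster variable obtained by mutating at $z$ and then at $c$. So both $E_z$ and $E_z'$ are classes of modules.

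Choose $T\subset N(c)\setminus S$ with $|T|=\min(e_c,|N(c)|-s_c)$. In $P$, replace one factor $x_z'x_c'$ by $E_z$ for each $z\in T$, and call the result $P'$. Both $P'$ and $P-P'$ are classes of modules, and $GX$ occurs in $P'$. Hence $L$ is a constituent of $P'$. As $T\cap S=\emptyset$, the coefficient of $GX\y^S$ in $P'$ has degree $e_c-|T|=[s_c-t_c]_+$ in $\y_c$. By positivity this proves (\ref{bound}).
\end{proof}

\begin{ex}
(i) For $Z=\{k\}$ and $C=\emptyset$ we recover the exchange relation. In the initial seed, its limit for long Kirillov-Reshetikhin modules is the $QQ^*$-system of \cite{HL3,H}.

(ii) For three arrows $z_i\to c$ and $t_c=1$ we get
$$\Phi=1+y_1+y_2+y_3+(y_1y_2+y_1y_3+y_2y_3)(1+y_c)+y_1y_2y_3(1+y_c)^2.$$
This is the $F$-polynomial of the highest root of type $D_4$.
\end{ex}

\begin{rem}
For bipartite and acyclic seeds, canonical basis elements are described geometrically in \cite{N2,KQ}, and $\Phi$ is what those descriptions suggest. The argument above needs no geometry, so it applies in all types. Combining positivity with divisibility is in the spirit of the greedy elements of \cite{LLZ}.
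\end{rem}

\subsection{Drinfeld polynomials}

In a mutation sequence we keep track of a finite set of \emph{active} vertices. At each step we mutate at an active vertex, or we \emph{drop} one, which means that it stays in the seed but is no longer active. The full subquiver on the active vertices evolves independently of the others. So do the $\y_k$ of the active vertices, by (\ref{rule}). We also apply (\ref{rule}) to indeterminates or positive numbers, called the \emph{values} of the vertices.

\begin{defi}
A sequence is moderate if its length and its number of active vertices are polynomial, and if at each time the value of each active vertex is a rational function of polynomial degree in the starting values.
\end{defi}

A concatenation of a bounded number of moderate sequences is moderate.

\begin{prop}\label{size}
Consider a moderate sequence starting at the initial seed, with $|r|$ polynomial for all active vertices $(i,r)$. Then $M_k^\pm$ has polynomial degree for each active $k$ at each time. These monomials, and the dimensions of the cluster variables involved, can be computed in polynomial time.

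Suppose that the sequence ends with active vertices $Z\cup C$ as above. Let $G$ be a monomial as in Theorem \ref{formula}, with polynomial exponents, in variables created by the sequence. Then the dominant monomial of $L$ has polynomial size and can be computed in polynomial time.
\end{prop}

\begin{proof}
Only the initially active vertices and their neighbors in $\Gamma$ are involved, and their initial variables have polynomial degree. Clearing denominators, we can write $\y_k=A^+/A^-$ with $A^\pm\in K$ of polynomial degree. As $K$ is factorial, Lemma \ref{basic}(iv) shows that $M_k^\pm$ divides $A^\pm$. So $\deg M_k^\pm$, $\deg x_k'$ and the number of arrows at $k$ are polynomial.

We can therefore follow the sequence in polynomial time, recording the arrows at active vertices. The exchange relation gives the dimension of each new variable. By (\ref{top}), its top homogeneous component gives the dominant monomial.

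Now clear denominators in $[L]=GX\Phi(\y)$ and compare top components. By (\ref{top}) and positivity, a unique Laurent monomial on the right has maximal degree. Replacing its cluster variables by their dominant monomials gives the dominant monomial of $L$. To find this term we must maximize
$$S\longmapsto\sum_{z\in S}\deg\y_z+\sum_{c\in C}[\deg\y_c]_+\,[s_c-t_c]_+.$$
This function is supermodular, so it can be maximized in polynomial time \cite{GLS}. The resulting monomial involves only variables $Y_{i,r}$ with $|r|$ polynomial. Its number of factors is at most $\deg P$, which is polynomial.
\end{proof}

\section{Ladders}\label{ladders}

From now on $\overline{\g}$ has rank at least $2$. In this section we construct three moderate sequences. The first extracts a ladder from $\Gamma$. The second folds a ladder into a two-dimensional bipartite quiver (Proposition \ref{fold}). The third prescribes the values on a ladder modulo a prime (Proposition \ref{tune}).

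\subsection{Lines and ladders}

A \emph{line} is a full subquiver $v_1\to\cdots\to v_n$. If its values are $y_1,\dots,y_n$, put $u_0=0$ and $u_{j+1}=u_j+y_1\cdots y_j$. Then
$$y_j=\frac{u_{j+1}-u_j}{u_j-u_{j-1}}.$$
The following is immediate from (\ref{rule}).

\begin{lem}\label{line}
After mutation at $v_j$ the other vertices form a line. Its values are given by the same formula, with $u_j$ erased from the list. So if distinct vertices of a line are mutated in succession, the value of each just before its mutation has degree at most $n$ in $y_1,\dots,y_n$.
\end{lem}

A \emph{ladder} is a full subquiver whose vertices are labeled by an interval of $\Z$, with arrows $k\to k+2$ and $k+1\to k$.

\begin{lem}\label{extract}
A ladder of any polynomial length can be obtained from $\Gamma$ by a moderate sequence in which each mutated vertex is dropped at once. If all starting values are $1$, so are the values on the ladder.
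\end{lem}

\begin{proof}
Choose adjacent nodes $i,j$ with $d=d_i\ge d_j$, so that $B_{i,j}=-d$. In a suitable finite range, take the vertices $(i,r+kd)$ for $k$ even and $(j,r+kd)$ for $k$ odd. They carry the arrows of a ladder, except that for $k$ odd the arrow $k\to k+2$ is subdivided by the vertices $(j,r+kd+2sd_j)$, $0<s<d/d_j$. These extra vertices are not adjacent to the chosen even vertices. Mutate and drop them. By Lemma \ref{line} the sequence is moderate and preserves the value $1$, except at the two extreme odd vertices. We shorten the ladder to exclude these.
\end{proof}

\subsection{Folding}

\begin{prop}\label{fold}
Let $h\ge1$ and $w\ge2$ be polynomial. There is a moderate sequence which turns a ladder of length $O(hw)$ into the quiver with vertices
$$z_{i,j}\quad(0\le i\le h,\ 1\le j\le w),\qquad c_{i,j}\quad(1\le i\le h,\ 1\le j<w)$$
and arrows $z_{i-1,j'}\to c_{i,j}\leftarrow z_{i,j'}$ for $j'\le j$. It has the following properties.

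(a) No vertex is mutated twice, and all the $z_{i,j}$ and $c_{i,j}$ are mutated.

(b) If $k$ is one of the $z_{i,j}$ or $c_{i,j}$, the mutation following that of $k$ is at a vertex which is joined to $k$ by exactly one arrow and is then dropped.

(c) Let $\eta_v$ be the value of $v$ just before its mutation. The final value of such a vertex $k$ is
$$\eta_k^{-1}\prod_{v\in A_k}\frac{\eta_v}{1+\eta_v},$$
where $A_k$ is a set of mutated vertices which contains no $z_{i,j}$. If $k$ is one of the $c_{i,j}$, then $A_k$ contains no $c_{i,j}$ either.
\end{prop}

\begin{proof}
Write the ladder as
$$a_k\to a_{k+1},\qquad b_k\to b_{k+1},\qquad a_{k+1}\to b_k\to a_k.$$

\emph{First fold.} We describe the fold with center $0$. Drop $b_0$. For $k=0,\dots,w-1$, mutate $a_{-k}$, then mutate and drop $a_{k+1}$. We claim that before step $k$ the arrows at these two vertices are
$$a_{-k-1}\to a_{-k}\to a_{k+1}\to a_{k+2},\qquad a_{-k}\to b_{-k-1},\qquad b_{k+1}\to a_{k+1}.$$
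This holds for $k=0$. Apart from reversing arrows, the first mutation creates $a_{-k-1}\to a_{k+1}$ and cancels $b_{-k-1}\to a_{-k-1}$. The second creates $a_{-k-1}\to a_{k+2}$ and $b_{k+1}\to a_{-k}$, and cancels $a_{-k}\to a_{-k-1}$ and $a_{k+2}\to b_{k+1}$. This proves the claim for $k+1$, and leaves $a_{-k}$ with just the two arrows
$$b_{-k-1}\to a_{-k}\leftarrow b_{k+1}.$$

Perform this fold at the centers $o_i=i(2w+2)$, $0\le i\le h$. These folds involve disjoint sets of vertices. Put $z_{i,j}=a_{o_i-w+j}$. For each $1\le i\le h$, the vertices $f_j=b_{o_i-w-1+j}$, $|j|\le w$, form a line, and
$$f_{-j}\to z_{i-1,j},\qquad f_j\to z_{i,j}\qquad(1\le j\le w).$$
Drop everything except these $h$ lines and the $z_{i,j}$. No other arrows remain.

\emph{Second fold.} Fix $i$, and put $N_j=\{z_{i-1,j'},z_{i,j'}:1\le j'\le j\}$. For $j=0,\dots,w-1$, mutate $f_{-j}$, then mutate and drop $f_{j+1}$. We claim that before step $j$ the vertex $f_{-j}$ has one incoming arrow, from $f_{-j-1}$, and outgoing arrows to $f_{j+1}$ and to the elements of $N_j$.

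This holds for $j=0$. The first mutation reverses these arrows and creates arrows from $f_{-j-1}$ to $f_{j+1}$ and to $N_j$. Now $f_{-j-1}$ is the only in-neighbor of $f_{j+1}$. So the second mutation cancels $f_{-j}\to f_{-j-1}$, and creates $f_{-j-1}\to z_{i,j+1}$ and, if $j+2\le w$, also $f_{-j-1}\to f_{j+2}$. This proves the claim for $j+1$, and leaves $f_{-j}$ with just the arrows from $N_j$. Put $c_{i,j}=f_{-j}$, and drop $f_0$ and $f_{-w}$.

Properties (a) and (b) are clear. After its own mutation, a vertex $k$ as in (b) is affected only by mutations at vertices $v$ with a single arrow $v\to k$. These are the vertex in (b) and, if $k=z_{i,j}$, some vertices of the second fold. This gives (c).

Finally, each fold mutates distinct vertices of lines, and all arrows between active vertices are simple. By Lemma \ref{line} and (\ref{rule}), each of the two stages is moderate.
\end{proof}

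\begin{cor}\label{prescribe}
Let $Z$ and $C$ be subsets of the $z_{i,j}$ and of the $c_{i,j}$. Let $y_k^*$, $k\in Z\cup C$, be positive rationals of polynomial bit size. One can compute in polynomial time positive rational values on the ladder which lead to the final values $y_k^*$, and for which the values $\eta_v^*$ at the times of mutation are $1$ for all $v\notin Z\cup C$.
\end{cor}

\begin{proof}
Put $\eta_v^*=1$ for $v\notin Z\cup C$. Solve the equations in (c) for $\eta_k^*$, first for $k\in C$ and then for $k\in Z$. Give each mutated vertex $v$ the starting value $\eta_v^*$ divided by the factors which (\ref{rule}) attaches to it in earlier mutations. Give the other vertices the value $1$. By induction on time, these starting values produce the $\eta_v^*$. Each of the three rounds of computation multiplies polynomially many numbers of polynomial bit size.
\end{proof}

\subsection{Convex chains}

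A \emph{chain} is a polygonal line in the plane whose corners have strictly increasing abscissas $u_{2j}$ and whose sides have strictly increasing slopes $u_{2j+1}$. The side $2j+1$ joins the corners $2j$ and $2j+2$. A chain defines the values
\begin{equation}\label{chain}
y_k=\frac{u_{k+2}-u_k}{u_k-u_{k-2}}
\end{equation}
on a ladder. All positive values arise in this way, as one sees by solving for the increments $u_{k+2}-u_k$. The integer points of the parabola $\zeta=\xi^2$ give $y_k=1$.

To \emph{delete a corner} is to join its two neighbors by a segment. To \emph{delete a side} is to extend the two neighboring sides until they meet.

\begin{lem}\label{move}
Let $k$ be at distance at least $3$ from the ends of a ladder. Mutate $k$, then mutate and drop $k-1$ and $k+1$. The result is a ladder $\dots,k-3,k-2,k,k+2,k+3,\dots$. Its values come from the chain in which the corner or side $k$ has been deleted.
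\end{lem}

\begin{proof}
Take $k=0$. The first mutation creates $-2\to2$ and cancels $-1\to-2$, $2\to1$ and $-1\to1$. It leaves the arrows $2\to0\to-2$ and the line $-3\to-1\to0\to1\to3$, and the vertices $\pm1$ have no other arrows. Mutating and dropping $\pm1$ therefore gives the stated ladder. Put
$$u'=\frac{(u_0-u_{-2})u_{-1}+(u_2-u_0)u_1}{u_2-u_{-2}}.$$
By (\ref{rule}), after the first mutation the values at $-1,0,1$ are
$$\frac{u'-u_{-1}}{u_{-1}-u_{-3}},\qquad\frac{u_1-u'}{u'-u_{-1}},\qquad\frac{u_3-u_1}{u_1-u'}.$$
By Lemma \ref{line}, the final values are those of the list $\dots,u_{-3},u_{-2},u',u_2,u_3,\dots$. If $0$ is a corner, $u'$ is the slope of the new side. If $0$ is a side, $u'$ is the abscissa of the new corner.
\end{proof}

The first of these mutations is a form of Lusztig's braid move in $SL_3$ \cite{Lu}. Below, congruences modulo a prime $p$ are between rationals with denominators prime to $p$.

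\begin{prop}\label{tune}
Let positive rational values of polynomial bit size be given on a ladder of polynomial length. One can compute in polynomial time an integer $\Delta>0$ with the following property. For each polynomial prime $p\nmid\Delta$, one can construct in polynomial time a moderate sequence which turns a longer ladder into this ladder, and takes the values $1$ to values congruent to the given ones modulo $p$.
\end{prop}

\begin{proof}
Choose a chain which gives the prescribed values, with rational corners $P_j=(\xi_j,\zeta_j)$, $1\le j\le n$, of polynomial bit size. Translate it vertically so that $D_j=\xi_j^2-\zeta_j>0$ for all $j$. Let $\Delta$ be twice the product of the denominators of the coordinates, and of the numerators and denominators of the $1+D_j$ and of the increments $u_{k+2}-u_k$.

Choose integers $\alpha_1<\beta_1<\gamma_1<\epsilon_1<\alpha_2<\cdots<\epsilon_n$, with gaps at most $p$ and $0\le\alpha_1<p$, such that
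$$\alpha_j\equiv\xi_j-1,\quad\beta_j\equiv\xi_j-D_j,\quad\gamma_j\equiv\xi_j+1,\quad\epsilon_j\equiv\xi_j+D_j\pmod p.$$
The chord of the parabola through the abscissas $\alpha,\beta$ has equation
$$(\xi-\alpha)(\xi-\beta)=\xi^2-\zeta.$$
So modulo $p$ the chords $\alpha_j\beta_j$ and $\gamma_j\epsilon_j$ both pass through $P_j$. Their slopes differ by $2(1+D_j)\not\equiv0$. Hence they meet at a rational point $P_j'\equiv P_j$.

Start with the chain of all integer points of the parabola from $\alpha_1-5$ to $\epsilon_n+5$, and apply Lemma \ref{move} as follows.
\begin{enumerate}
\item Delete the corners between $\alpha_1$ and $\epsilon_n$ other than the chosen ones.
\item Delete the sides $\beta_j\gamma_j$. This creates the corners $P_j'$.
\item Delete the corners $\alpha_j$ and $\epsilon_j$.
\end{enumerate}
Now $P_1',\dots,P_n'$ are consecutive corners. Drop the vertices at both ends whose values involve other corners. The increments are units modulo $p$, so the values (\ref{chain}) are congruent to the prescribed ones.

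The sequence has length $O(np)$. To see that it is moderate, run it with indeterminate starting values. We may normalize the starting chain so that its coordinates are polynomials of degree $O(np)$. Every later corner is a starting corner, or the intersection of two lines through starting corners. Every value, including those inside a move, is one of finitely many rational expressions in a bounded number of corners. So it has degree $O(np)$.
\end{proof}

\section{Dimensions}\label{dims}

In this section we encode Eulerian orientations in the polynomial $\Phi$ and prove the main result (Theorem \ref{main}).

\subsection{The ice model}

\begin{prop}\label{encode}
From a planar $4$-regular multigraph $H$ one can compute in polynomial time integers $h,w$, subsets $Z,C$ of the quiver of Proposition \ref{fold}, thresholds $t_c$ and positive rationals $y_k^*$, together with powers $\lambda,\Lambda$ of $2$, such that:

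(i) $E=\Lambda\,\Phi(y^*)$ is a positive integer of polynomial bit size;

(ii) the remainder of $E$ modulo $\lambda$ is the number of Eulerian orientations of $H$.
\end{prop}

\begin{proof}
Subdivide each edge twice. This gives a simple planar graph with even degrees and the same number of Eulerian orientations. Compute a visibility representation \cite{TT}: the vertices are disjoint horizontal bars, and each edge is a vertical segment which joins the bars of its ends and meets no other bar. After lengthening the bars slightly, perturbing and relabeling coordinates, the bars have distinct heights $1,\dots,h$ and the edges lie in distinct columns $1,\dots,w-1$.

Cut the edges at all integer heights. Let $Z$ be the set of $z_{i,j}$ such that column $j$ contains a piece of edge between the heights $i$ and $i+1$. For each height $1\le i\le h$, partition the columns into intervals called blocks: the columns meeting the bar form one block, and each other column is a block by itself. For a block $\beta$ put
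$$Z_{i,\beta}=Z\cap\{z_{i-1,j},z_{i,j}:j\in\beta\}.$$
This set is empty, or consists of the two pieces at a cutting point, or consists of all pieces at a vertex. Its cardinality is even.

Encode an orientation of the pieces by the set $S\subset Z$ of pieces directed from even to odd height. It is an Eulerian orientation of the graph if and only if $S$ contains exactly half of each $Z_{i,\beta}$. Let $C$ be the set of $c_{i,j}$ such that $j$ is the last column of a block at height $i$, and put $t_c=|N(c)|/2$. Since $N(c_{i,j})$ is the union of the $Z_{i,\beta}$ up to column $j$, the condition says that $s_c=t_c$ for all $c\in C$.

Put
$$\lambda=2^{|Z|+1},\qquad\Lambda=\lambda^{\sum t_c},\qquad y_c^*=\lambda^2-1,\qquad y_z^*=\lambda^{-|\{c\in C\,:\,z\in N(c)\}|}.$$
As $t-s+2[s-t]_+=|s-t|$, formula (\ref{phi}) gives
$$E=\sum_{S\subset Z}\lambda^{\sum_c|s_c-t_c|}.$$
There are fewer than $\lambda$ subsets $S$, and both claims follow.
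\end{proof}

For the rest of the proofs we fix these data, and the ladder values and numbers $\eta_v^*$ given by Corollary \ref{prescribe}. We call an odd prime \emph{good} if it divides neither the integer $\Delta$ of Proposition \ref{tune} nor the numerator or denominator of any $\eta_v^*$ or $1+\eta_v^*$. Only polynomially many primes are not good. So the product of the good primes below some polynomial bound exceeds $E$. By the Chinese remainder theorem and Theorem \ref{ice}, we obtain the following criterion.

\begin{cor}\label{crit}
A function is $\sP$-hard if, with an oracle for it, $\Phi(y^*)$ can be computed modulo each polynomial good prime in polynomial time.
\end{cor}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\overline{\g}$ be a fixed simple Lie algebra of rank at least $2$. The function $m\mapsto\dim L(m)$, on dominant monomials written in unary, is $\sP$-hard.
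\end{thm}

\begin{proof}
Let $p$ be a polynomial good prime. Concatenate the sequences of Lemma \ref{extract}, Proposition \ref{tune} and Proposition \ref{fold}, and finally drop all vertices outside $Z\cup C$. This sequence is moderate. Let $y'$ be the final values which it produces from the starting values $1$. Just before the folding, the values are congruent to those of Corollary \ref{prescribe}. The $\eta_v^*$ and $1+\eta_v^*$ are units modulo $p$, so (\ref{rule}) preserves this congruence. Thus
$$\Phi(y')\equiv\Phi(y^*)\pmod p,$$
and it suffices to compute $\Phi(y')$.

Place the active vertices low enough that all their neighbors in the two-sided quiver belong to $\Gamma$. For $n\ge0$, translate the whole sequence by $(i,r)\mapsto(i,r-12\pi n)$. Let $L_n$ be the simple module of Theorem \ref{formula} with $G=1$, and let $X_n$ be the corresponding Laurent monomial $X$.

Dimension is a ring morphism on $K$ which is positive on cluster variables. It extends to Laurent monomials in any cluster, and the numbers $\dim\y_k$ obey (\ref{rule}). Therefore
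$$R(n)=\frac{\dim L_n}{\dim X_n}$$
is the value of $\Phi$ at the point which our sequence produces from the starting values
$$\prod_{j\,:\,B_{i,j}\neq0}\frac{\dim x_{j,\,r-B_{i,j}-12\pi n}}{\dim x_{j,\,r+B_{i,j}-12\pi n}}.$$
Each dimension in this product has the form $\delta_j(k+6\pi n/d_j)$. It is a polynomial in $n$ of bounded degree. By (\ref{limit}), each factor tends to $1$. As the sequence is moderate, $R$ is a rational function of $n$ whose degree is at most a polynomial bound $D$. As (\ref{rule}) is continuous on positive values,
$$\lim_{n\to\infty}R(n)=\Phi(y').$$

For $0\le n\le2D$, Proposition \ref{size} computes $\dim X_n$ and the dominant monomial of $L_n$, which has polynomial size. The oracle then gives $R(n)$. Linear algebra yields a non-zero pair of polynomials $A,A'$ of degree at most $D$ with $A(n)=R(n)A'(n)$ at these $2D+1$ points. Necessarily $R=A/A'$, and we read off the limit. We conclude by Corollary \ref{crit}.
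\end{proof}

\begin{cor}\label{weights}
For fixed $\overline{\g}$ of rank at least $2$, the weight multiplicities of the modules $L(m)$ are $\sP$-hard.
\end{cor}

\begin{proof}
The weights of $L(m)$ lie in a box of polynomial size in a lattice of fixed rank. So $\dim L(m)$ is a sum of polynomially many weight multiplicities.
\end{proof}

\begin{rem}
The equivalence of \cite{GTL} between finite-dimensional modules over Yangians and over quantum loop algebras preserves dimensions and exponentiates the roots of Drinfeld polynomials. So Theorem \ref{main} also holds for the Yangian of $\overline{\g}$.
\end{rem}

\section{$\ell$-weight spaces and upper bounds}\label{lw}

A simple module may have exponentially many $\ell$-weights, so the argument of Corollary \ref{weights} does not apply to $q$-characters. In this section we treat them by a different limit (Theorem \ref{lweights}). We then show that our results are sharp (Proposition \ref{upper}).

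\subsection{Coefficients of $q$-characters}

\begin{thm}\label{lweights}
For fixed $\overline{\g}$ of rank at least $2$, the function $(m,m')\mapsto\dim L(m)_{m'}$, on monomials written in unary, is $\sP$-hard.
\end{thm}

\begin{proof}
Let $p$ be a polynomial good prime. We use only the sequences of Lemma \ref{extract} and Proposition \ref{fold}. They mutate distinct vertices $v_1,\dots,v_l$. Write the $s$-th exchange relation as
$$\tilde x_s=x_{v_s}^{-1}M_s^-(1+\eta_s),\qquad\eta_s=M_s^+/M_s^-,$$
where $x_{v_s}$ is an initial variable. Put $\eta_s^*=\eta_{v_s}^*$, with $\eta_s^*=1$ for the mutations of Lemma \ref{extract}.

\emph{Step 1: constant terms.} Let $f\in K$, and let $u$ be a Laurent monomial in the initial cluster such that $f/u$ is a Laurent polynomial in the $\eta_s$ and $1+\eta_s$. We claim that the coefficient of $u$ in $f$ is the constant term of $f/u$, expanded in increasing powers of the $\eta_s$.

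By (\ref{rule}), the initial $\y_{v_s}$ is $\eta_s$ times a Laurent monomial in the $\eta_{s'}$ and $1+\eta_{s'}$ with $s'<s$. So $f/u$ is a rational function of the initial $\y_{v_s}$. It is also a Laurent polynomial in the initial cluster, hence a Laurent polynomial in the $\y_{v_s}$. A non-trivial monomial in these has constant term $0$, as one sees by looking at $\eta_s$ for the last index $s$ which occurs in it. This proves the claim.

\emph{Step 2: going back to the initial seed.} Let $G$ be a monomial with non-negative exponents in the final cluster. Put $G_l=G$. For $s=l,\dots,1$, let $n_s$ be the exponent of $\tilde x_s$ in $G_s$ and choose $0\le\mu_s\le n_s$. Obtain $G_{s-1}$ from $G_s$ by the substitution
$$\tilde x_s^{\,n_s}\longmapsto x_{v_s}^{-n_s}(M_s^+)^{\mu_s}(M_s^-)^{n_s-\mu_s}.$$
Only initial variables acquire negative exponents. We end with a Laurent monomial $G_0$ in the initial cluster, and
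\begin{equation}\label{back2}
G=G_0\prod_s\eta_s^{-\mu_s}(1+\eta_s)^{n_s}.
\end{equation}
Let $\varepsilon$ evaluate all initial variables at $1$. Then $\varepsilon(\tilde x_s)=\varepsilon(M_s^+)+\varepsilon(M_s^-)\ge2$ and $\varepsilon(G_{s-1})\le\varepsilon(G_s)$. Using (\ref{coef}) we get
\begin{equation}\label{expo}
2^{n_s}\le\varepsilon(G_s)\le\varepsilon(G)\le\dim G.
\end{equation}
Apply this with all $\mu_s=0$ to the numerator and denominator of $X$. We obtain $X=X_0\prod_s(1+\eta_s)^{k_s}$, where $X_0$ is a Laurent monomial in the initial cluster. By (\ref{expo}) and Proposition \ref{size}, the $|k_s|$ and the exponents of $X_0$ are polynomial.

\emph{Step 3: the choice of $G$.} We choose the exponent $g_s$ of $\tilde x_s$ in $G$, together with $\mu_s$, for decreasing $s$. We have $n_s=g_s+\nu_s$, where $\nu_s\ge0$ comes from the substitutions already made.

If $v_s\notin Z\cup C$, let $\mu_s$ be the least integer $\ge\max(p,\nu_s/2)$, and put $g_s=2\mu_s-\nu_s$. If moreover $v_{s-1}\in Z\cup C$, then by Proposition \ref{fold}(b) the present substitution contributes exactly $\mu_s$ to $\nu_{s-1}$. In that case we increase $\mu_s$ by $1$, and $g_s$ by $2$, if this is needed to make $\nu_{s-1}$ prime to $p$.

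If $v_s\in Z\cup C$, put $g_s=0$. The previous choice ensures that $n_s>p$ and $p\nmid n_s$. Choose $0<\mu_s<p$ with $\mu_s\equiv n_s\eta_s^*/(1+\eta_s^*)$ modulo $p$.

In both cases $0<\mu_s<n_s$, and
$$\theta_s=\frac{\mu_s}{n_s-\mu_s}\equiv\eta_s^*\pmod p.$$
Since $0\le g_s\le2p+2$, the $n_s$ are polynomial by (\ref{expo}).

\emph{Step 4: the limit.} By Theorem \ref{formula}, $G^nX\Phi(\y)$ is the class of a simple module $V_n$. By Proposition \ref{fold}(c) we can write
$$\Psi(\eta):=\Phi(\y)\prod_s(1+\eta_s)^{k_s}=\sum_{\alpha,\beta}\psi_{\alpha,\beta}\prod_s\eta_s^{\alpha_s}(1+\eta_s)^{\beta_s},$$
with all $|\alpha_s|,|\beta_s|$ at most a polynomial bound $D$. By (\ref{back2}) and Step 1, for $n>2D$ the coefficient of $G_0^nX_0$ in $[V_n]$ is
$$\sum_{\alpha,\beta}\psi_{\alpha,\beta}\prod_s\binom{nn_s+\beta_s}{n\mu_s-\alpha_s}.$$
Divide it by $\prod_s\binom{nn_s}{n\mu_s}$. The quotient $R(n)$ is a rational function of $n$ whose denominator divides
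$$\prod_s\prod_{|i|\le2D}(nn_s+i)(n\mu_s+i)(n(n_s-\mu_s)+i).$$
The $s$-th ratio of binomial coefficients tends to $\theta_s^{\alpha_s}(1+\theta_s)^{\beta_s}$. So $R$ has polynomial degree, and its limit is
$$\Psi(\theta)\equiv\Phi(y^*)\prod_s(1+\eta_s^*)^{k_s}\pmod p.$$

By (\ref{coef}), the coefficient above is the dimension of an $\ell$-weight space of $V_n$. For polynomial $n$, this $\ell$-weight and the dominant monomial of $V_n$ have polynomial size and can be computed in polynomial time, by Proposition \ref{size}. We interpolate $R$ as in the proof of Theorem \ref{main} and apply Corollary \ref{crit}.
\end{proof}

\subsection{Upper bounds}

The following consequences of \cite{CP} and \cite{N1} complete the picture.

\begin{prop}\label{upper}
(i) For $\overline{\g}=sl_2$, the dimension of $L(m)$ can be computed in polynomial time.

(ii) For simply-laced $\overline{\g}$, the dimensions of $L(m)$, of its weight spaces and of its $\ell$-weight spaces are differences of two $\sP$ functions. In rank at least $2$, each is therefore polynomial-time equivalent to the permanent.
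\end{prop}

\begin{proof}
(i) Repeatedly removing a longest $q$-string splits the roots of the Drinfeld polynomial into strings in general position. If their lengths are $k_s$, the dimension is $\prod_s(k_s+1)$ \cite{CP}.

(ii) We recall the algorithm of \cite{N1}. The standard module attached to $m$ has a $t$-character $\sum_{m'}c_{m,m'}(t)\,m'$, with $c_{m,m}=1$ and all other monomials of lower weight. It is the product of the $t$-characters of the fundamental factors, twisted by powers of $t$ with explicit bilinear exponents. Up to shift there are finitely many fundamental $t$-characters. So $c_{m,m'}(t)$ is a sum of powers of $t$, indexed by choices of one term in each factor, and each choice can be checked in polynomial time.

There are unique polynomials $Q_{m'}(t)$, for $m'\le m$ dominant, such that $Q_m=1$, the other $Q_{m'}$ lie in $t^{-1}\Z[t^{-1}]$, and every sum $\sum_{m'}Q_{m'}c_{m',m''}$ is invariant under $t\mapsto t^{-1}$. At $t=1$ this sum is $\dim L(m)_{m''}$.

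Let $\sigma$ be the linear map with $\sigma(t^n)=\operatorname{sgn}(n)\,t^{-|n|}$. For dominant $m''\neq m$, invariance gives
$$Q_{m''}=\sigma\Big(\sum_{m'\neq m''}Q_{m'}c_{m',m''}\Big).$$
Iterating, we write $\dim L(m)_{m''}$ as a sum over decreasing chains of monomials, with a choice of terms at each step. The chains have polynomial length, their monomials have polynomial size, and each summand is $0$ or $\pm1$ and can be computed in polynomial time. Such a sum is a difference of two $\sP$ functions. The same holds after summing over all $m''$, or over those of a given weight. The last claim follows from the hardness results above and the $\sP$-completeness of the permanent \cite{V}.
\end{proof}

\section{Further directions}\label{further}

We close with three questions which are not settled here.

\medskip

{\bf Other types.} Our lower bounds hold in all untwisted types, but we proved the upper bound only in simply-laced types. We have not treated twisted quantum affine algebras.

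\medskip

{\bf Real modules.} By Proposition \ref{size}, the dimensions of the cluster variables used in our construction are easy to compute. Can $\dim L(m)$ be computed in polynomial time whenever $L(m)\otimes L(m)$ is simple?

\medskip

{\bf Bases of $\ell$-weight vectors.} Theorem \ref{lweights} does not exclude a positive combinatorial rule. Suppose the bases constructed from stable maps in \cite{H} descend to simple modules, with an indexing set recognizable in polynomial time. Then the coefficients of $q$-characters belong to $\sP$, and they are $\sP$-complete. We do not know whether they belong to $\sP$, even for $sl_3$.

\begin{thebibliography}{KKOP}

\bibitem[CH]{CH} V. Chari and D. Hernandez, \emph{Beyond Kirillov-Reshetikhin modules}, Contemp. Math. 506 (2010).

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras}, Comm. Math. Phys. 142 (1991).

\bibitem[FZ]{FZ} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).

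\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Baxter's relations and spectra of quantum integrable models}, Duke Math. J. 164 (2015).

\bibitem[FR]{FR} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras}, Contemp. Math. 248 (1999).

\bibitem[GTL]{GTL} S. Gautam and V. Toledano Laredo, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. 29 (2016).

\bibitem[GeLS]{GeLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).

\bibitem[GLS]{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{The ellipsoid method and its consequences in combinatorial optimization}, Combinatorica 1 (1981).

\bibitem[GW]{GW} H. Guo and T. Williams, \emph{The complexity of planar Boolean \#CSP with complex weights}, arXiv:1212.2284.

\bibitem[H]{H} D. Hernandez, \emph{Stable maps, Q-operators and category $\mathcal{O}$}, Represent. Theory 26 (2022).

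\bibitem[HJ]{HJ} D. Hernandez and M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. 148 (2012).

\bibitem[HL1]{HL1} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

\bibitem[HL2]{HL2} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016), arXiv:1303.0744.

\bibitem[HL3]{HL3} D. Hernandez and B. Leclerc, \emph{Cluster algebras and category $\mathcal{O}$ for representations of Borel subalgebras of quantum affine algebras}, Algebra Number Theory 10 (2016).

\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. 236 (2024), arXiv:2103.10067.

\bibitem[KQ]{KQ} Y. Kimura and F. Qin, \emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis}, Adv. Math. 262 (2014).

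\bibitem[L]{L} C.-h. Lee, \emph{Linear recurrence relations in $Q$-systems via lattice points in polyhedra}, Transform. Groups 24 (2019), arXiv:1602.02347.

\bibitem[LLZ]{LLZ} K. Lee, L. Li and A. Zelevinsky, \emph{Greedy elements in rank 2 cluster algebras}, Selecta Math. 20 (2014).

\bibitem[Lu]{Lu} G. Lusztig, \emph{Total positivity in reductive groups}, Progr. Math. 123 (1994).

\bibitem[MY]{MY} E. Mukhin and C. Young, \emph{Path description of type B $q$-characters}, Adv. Math. 231 (2012).

\bibitem[N1]{N1} H. Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004).

\bibitem[N2]{N2} H. Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011).

\bibitem[Na]{Na} H. Narayanan, \emph{On the complexity of computing Kostka numbers and Littlewood-Richardson coefficients}, J. Algebraic Combin. 24 (2006).

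\bibitem[P]{P} G. Panova, \emph{Computational complexity in algebraic combinatorics}, arXiv:2306.17511.

\bibitem[Q]{Q} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. 166 (2017).

\bibitem[S]{S} D. Soukup, \emph{Complexity of quiver mutation equivalence}, arXiv:2306.03232.

\bibitem[TT]{TT} R. Tamassia and I. Tollis, \emph{A unified approach to visibility representations of planar graphs}, Discrete Comput. Geom. 1 (1986).

\bibitem[V]{V} L. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979); \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979).

\end{thebibliography}

\end{document}
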